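\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Nonlinear Schr\"odinger equation]
{Fourier series solution \\ of a nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Christ's theorem that the renormalized cubic
Schr\"odinger equation on the circle is locally wellposed for data whose
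Fourier coefficients lie in $\ell^p$, for any finite $p$.
Solutions are obtained as absolutely convergent Fourier series in time
with coefficients in $\ell^p$; trees, normal forms and the theory of
$X^{s,b}$ spaces are not needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Cauchy problem}
Let $\T=\R/2\pi\Z$ and $\omega=\pm1$. By a theorem of Bourgain \cite{Bo},
the problem
\begin{equation}\label{nls}
iu_t+u_{xx}+\omega|u|^2u=0,\qquad u(0,\cdot)=u_0
\tag{NLS}
\end{equation}
is globally wellposed in $H^s(\T)$ when $s\ge0$. Uniformly continuous
dependence on $u_0$ is lost when $s<0$ \cite{BGT}.
Christ \cite{Ch} showed that, after a small change in the equation, one can
nevertheless go beyond $L^2$ in the following scale of spaces.

\begin{definition}
For $s\ge0$ and $1\le p<\infty$, $\cH^{s,p}$ consists of the distributions
$v$ on $\T$ for which
$\|v\|_{\cH^{s,p}}=\|\jb{n}^s\widehat v(n)\|_{\ell^p(\Z)}$ is finite.
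\end{definition}

Here $\widehat v(n)=(2\pi)^{-1}\int_\T e^{-inx}v(x)\,dx$. We take
$\jb{x}=1+|x|$, so that $\jb{x\pm y}\le\jb{x}\jb{y}$. The resulting norms
are equivalent to those of \cite{Ch}.

\subsection{Motivations}
We know of three proofs of Christ's theorem. The original one expands the
solution in multilinear operators indexed by decorated trees, and follows
near-resonances through each tree. Oh and Wang \cite{OW1} use instead the
infinite sequence of normal form reductions introduced in \cite{GKO}. They
have also shown, by means of complete integrability, that the solutions are
global \cite{OW2}.

The shortest of the three, and the closest to ours, is that of Gr\"unrock
and Herr \cite[\S1]{GH}. It takes place in Fourier--Lebesgue versions
$X^{s,b}_r$ of Bourgain's spaces and in their restrictions to time intervals.
A general wellposedness theorem \cite[Theorem~2.3]{Gr}, which rests on an
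estimate for the time-localized Duhamel operator between two such spaces,
reduces the problem to a trilinear inequality. The nonresonant part of that
inequality \cite[Proposition~1.3]{GH} follows from H\"older's inequality,
two applications of a convolution inequality from \cite{GTV}, and the
divisor bound. The resonant part is estimated separately.

Our purpose is to show that only H\"older's inequality, the divisor bound
and the contraction principle need be retained. The rest is replaced by an
elementary lemma about the scalar functions $\int_0^te^{imt'}\,dt'$.

\subsection{Modified equation}
Write $\mu(g)$ for the mean of $g$ over $\T$, and
$\cN(u)=\big(|u|^2-2\mu(|u|^2)\big)u$. The problem studied in \cite{Ch} is
\begin{equation}\label{mod}
iu_t+u_{xx}+\omega\cN(u)=0,\qquad u(0,\cdot)=u_0.
\tag{NLS$^*$}
\end{equation}
Multiplication by $e^{-2i\omega\mu(|u_0|^2)t}$ converts smooth solutions of
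\eqref{nls} into smooth solutions of \eqref{mod}, and is reversible. Thus
each $u_0\in C^\infty(\T)$ gives rise to a unique global smooth solution of
\eqref{mod}, denoted by $Su_0$.

\subsection{Conclusions}
We prove \cite[Theorem~1.1]{Ch} in the following form.

\begin{theorem}\label{thm:main}
Let $1\le p<\infty$ and $0<R<\infty$. There is $\tau=\tau(p,R)>0$ such that,
for every $s\ge0$, $S$ has a unique continuous extension
\[
S:\{u_0:\|u_0\|_{\cH^{s,p}}<R\}\longrightarrow C^0([0,\tau],\cH^{s,p}).
\]
For all $u_0,v_0$ in this ball,
\begin{equation}\label{eq:lip}
\sup_{0\le t\le\tau}\|Su_0(t)-Sv_0(t)\|_{\cH^{s,p}}
\le2\|u_0-v_0\|_{\cH^{s,p}}.
\end{equation}
\end{theorem}

In particular the extension is uniformly continuous. Closed balls are
covered as well, since $R$ is arbitrary.

Two supplements, corresponding to Propositions~1.3 and~1.4 of \cite{Ch},
follow from the same construction. They play no part in the proof of the
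theorem. In both, $u_0$ lies in the above ball and $u=Su_0$.

\begin{proposition}\label{prop:smoothing}
If $q\in[1,\infty)$ and $q>p/3$, then there are $\kappa>0$ and $C<\infty$,
depending only on $p,q,R$, such that
$\|u(t)-e^{it\partial_x^2}u_0\|_{\cH^{0,q}}\le Ct^\kappa$ for $0\le t\le\tau$.
\end{proposition}

\begin{proposition}\label{prop:weak}
Let $T_N$ be Fourier multiplier operators on $\T$ whose symbols are finitely
supported, are uniformly bounded, and tend pointwise to $1$. Then
$iu_t+u_{xx}+\omega\cN(T_Nu)\to0$ as distributions on $(0,\tau)\times\T$.
\end{proposition}

\subsection{Method}
We seek the sequence $a(t)=(e^{in^2t}\widehat u(t,n))_{n\in\Z}$, for
$0\le t\le\tau$, in the form
\[
a(t)=\sum_{\lambda\in\Z}e^{i\lambda t}a^\lambda,
\qquad
\sum_{\lambda\in\Z}\jb{\lambda}^\eps\,\|\jb{n}^sa^\lambda_n\|_{\ell^p_n}<\infty,
\]
where $\eps>0$ is small. Because the outer norm is an $\ell^1$ norm, it
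suffices to estimate the Duhamel integral when its three arguments are pure
exponentials in $t$. The time integration then produces only the functions
$\int_0^te^{imt'}\,dt'$. Each of these may be altered outside $[0,\tau]$ so
as to become periodic and of small norm. What remains is one application of
H\"older's inequality, which covers resonant and nonresonant terms, and all
$s$ and $p$, together.

Several ingredients are borrowed. The system of \S\ref{sec:ode}, the use of
the divisor bound (which goes back to \cite{Bo}), and the auxiliary weight
$\jb{\delta n}$ come from \cite{Ch}. H\"older's inequality is used in the
same way in \cite{GH} and \cite{Ng}, and \cite{GH} likewise absorbs the
divisor loss in small powers of the time frequencies. Writing a function as
a superposition of modulated free solutions is the familiar transference
principle \cite[\S2.6]{Ta}. Other reductions of wellposedness to estimates in
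the spatial frequencies alone are given in \cite{COS} and \cite{Ki}.
The contribution of this note is to iterate directly in the space of such
superpositions, with the Duhamel operator defined one exponential at a time.

\section{Equations for the Fourier coefficients}\label{sec:ode}

For sequences $f,g,h$ and integers $\alpha,\beta$, define a sequence
$P_{\alpha,\beta}(f,g,h)$ by
\[
P_{\alpha,\beta}(f,g,h)_n
=f_{n+\alpha}\,\overline{g_{n+\alpha+\beta}}\,h_{n+\beta}.
\]
Write $u=Ua$ when $\widehat u(t,n)=e^{-in^2t}a_n(t)$, and suppose that
$a(t)\in\ell^1$. Since
$n^2-(n+\alpha)^2+(n+\alpha+\beta)^2-(n+\beta)^2=2\alpha\beta$,
\[
e^{in^2t}\,\widehat{|u|^2u}(t,n)
=\sum_{\alpha,\beta\in\Z}e^{2i\alpha\beta t}P_{\alpha,\beta}(a,a,a)_n .
\]
The terms with $\alpha=0$ add up to $\mu(|u|^2)a_n$, and so do those with
$\beta=0$. Passing from $|u|^2u$ to $\cN(u)$ therefore subtracts both axes,
the origin being subtracted twice. Put
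\[
D=\{(\alpha,\beta)\in\Z^2:\alpha\beta\ne0\}\cup\{(0,0)\},
\]
and let $\gamma_{0,0}=-i\omega$ and $\gamma_{\alpha,\beta}=i\omega$ otherwise.
We have shown that
\begin{equation}\label{eq:F}
\begin{gathered}
i\omega e^{in^2t}\,\widehat{\cN(u)}(t,n)=F(t,a(t))_n,\quad\text{where}\\
F(t,f)=\sum_{(\alpha,\beta)\in D}\gamma_{\alpha,\beta}\,
e^{2i\alpha\beta t}P_{\alpha,\beta}(f,f,f).
\end{gathered}
\end{equation}
Hence if $u_0$ is smooth and $f=\widehat{u_0}$, then $Su_0=Ua$, where $a$ is
a continuous $\ell^1$-valued solution of
\begin{equation}\label{eq:integral}
a(t)=f+\int_0^tF(t',a(t'))\,dt'.
\end{equation}

For $\delta\ge0$ let $E=E_\delta$ be the Banach space of sequences with norm
\[
\|f\|_E=\|\rho f\|_{\ell^p},\qquad \rho(n)=\jb{n}^s\jb{\delta n}.
\]
Thus $E_0$ corresponds to $\cH^{s,p}$. The map
$(n,\alpha,\beta)\mapsto(j,k,l)=(n+\alpha,\,n+\alpha+\beta,\,n+\beta)$ is a
bijection of $\Z^3$, and $\rho(j-k+l)\le\rho(j)\rho(k)\rho(l)$. Therefore
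\begin{equation}\label{eq:P}
\sum_{\alpha,\beta}\|P_{\alpha,\beta}(f,g,h)\|_E^p
=\sum_{j,k,l}\rho(j-k+l)^p|f_jg_kh_l|^p
\le\|f\|_E^p\|g\|_E^p\|h\|_E^p .
\end{equation}
The case $p=1$, $s=\delta=0$ shows that $F(t,\cdot)$ is Lipschitz on bounded
subsets of $\ell^1$, uniformly in $t$. By Gronwall's inequality,
\eqref{eq:integral} has at most one solution in $C^0([0,\tau],\ell^1)$.

\section{A trilinear operator on periodic functions}\label{sec:operator}

Fix $p\in[1,\infty)$, set $\eps=1/(4p)$, and let $0<\tau\le1$. In this
section and the next, constants depend only on $p$ unless otherwise indicated.

\begin{definition}
For a Banach space $Y$, $W(Y)$ is the space of functions
$a(t)=\sum_{\lambda\in\Z}e^{i\lambda t}a^\lambda$, with $a^\lambda\in Y$,
such that
\[
\|a\|_{W(Y)}=\sum_{\lambda\in\Z}\jb{\lambda}^\eps\|a^\lambda\|_Y<\infty .
\]
We abbreviate $W(\mathbb C)$ to $W$.
\end{definition}

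Being a weighted $\ell^1$ space, $W(Y)$ is complete. Clearly
$\sup_t\|a(t)\|_Y\le\|a\|_{W(Y)}$, and
$\|\phi y\|_{W(Y)}=\|\phi\|_W\|y\|_Y$ for $\phi\in W$ and $y\in Y$.

\begin{lemma}\label{lem:phi}
For each $m\in\Z$ there is $\phi_m\in W$ such that
\[
\phi_m(t)=\int_0^te^{imt'}\,dt'\ \text{ for }0\le t\le\tau,
\qquad
\|\phi_m\|_W\le C\tau^{\eps/2}\jb{m}^{2\eps-1}.
\]
\end{lemma}

\begin{definition}
With one such choice of the $\phi_m$, made independently of $s$ and
$\delta$, let
\begin{equation}\label{eq:B}
B(a,b,c)=\sum_{\lambda_1,\lambda_2,\lambda_3\in\Z}\ \sum_{(\alpha,\beta)\in D}
\gamma_{\alpha,\beta}\,\phi_{\lambda_1-\lambda_2+\lambda_3+2\alpha\beta}\,
P_{\alpha,\beta}(a^{\lambda_1},b^{\lambda_2},c^{\lambda_3}).
\end{equation}
\end{definition}

On $[0,\tau]$ this is the Duhamel integral:
\begin{equation}\label{eq:duhamel}
B(a,a,a)(t)=\int_0^tF(t',a(t'))\,dt'
\quad\text{if $a\in W(\ell^1)$ and $0\le t\le\tau$.}
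\end{equation}
To see this, insert the Fourier series of $a$ into $F(t',a(t'))$. By
\eqref{eq:P} for $\ell^1$, the norms of the resulting terms have sum at most
$\|a\|_{W(\ell^1)}^3$, so we may integrate term by term.

The proof of the theorem rests on one estimate.

\begin{proposition}\label{prop:main}
For $a,b,c\in W(E)$ the series \eqref{eq:B} converges absolutely in $W(E)$, and
\[
\|B(a,b,c)\|_{W(E)}\le K\tau^{\eps/2}\|a\|_{W(E)}\|b\|_{W(E)}\|c\|_{W(E)},
\]
where $K$ depends only on $p$.
\end{proposition}

Lemma~\ref{lem:phi} and Proposition~\ref{prop:main} are proved in
\S\ref{sec:bounds}. They have the following consequence.

\begin{corollary}\label{cor:fixed}
Suppose that $K\tau^{\eps/2}R^2\le1/24$. If $\|f\|_E<R$, then the equation
$a=f+B(a,a,a)$ has exactly one solution $a=a[f]$ with $\|a\|_{W(E)}\le2R$.
If also $\|g\|_E<R$, then $\|a[f]-a[g]\|_{W(E)}\le2\|f-g\|_E$.
\end{corollary}

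\begin{proof}
On the closed ball of radius $2R$, the map $a\mapsto B(a,a,a)$ has Lipschitz
constant at most $3K\tau^{\eps/2}(2R)^2\le\frac12$, and it vanishes at $0$.
So $a\mapsto f+B(a,a,a)$ is a contraction of that ball into itself, and
$\|a[f]-a[g]\|_{W(E)}\le\|f-g\|_E+\frac12\|a[f]-a[g]\|_{W(E)}$.
\end{proof}

\section{Coefficient bound and trilinear bound}\label{sec:bounds}

\begin{proof}[Proof of Lemma~\ref{lem:phi}]
There are two candidates for $\phi_m$. The first is the even
$2\pi$-periodic function $\psi$ that equals
$\int_0^{\min(t,\tau)}e^{imt'}\,dt'$ for $0\le t\le\pi$. It is Lipschitz,
$|\psi|\le\tau$, and $\int_{-\pi}^\pi|\psi'|^2=2\tau$. Since $\eps<\frac12$,
the Cauchy--Schwarz inequality and Parseval's identity give
\[
\|\psi\|_W\le\tau+
\Big(\sum_{\lambda\ne0}\jb{\lambda}^{2\eps}\lambda^{-2}\Big)^{1/2}
(\tau/\pi)^{1/2}\le C\tau^{1/2}.
\]
The second, available when $m\ne0$, is $(e^{imt}-1)/(im)$, whose norm is at
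most $4\jb{m}^{\eps-1}$. Taking the candidate of smaller norm, we have for
every $m$
\[
\|\phi_m\|_W\le C\min\big(\tau^{1/2},\jb{m}^{\eps-1}\big)
\le C\tau^{\eps/2}\jb{m}^{-(1-\eps)^2}
\le C\tau^{\eps/2}\jb{m}^{2\eps-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
For every $\eta>0$, a positive integer $k$ has at most $C_\eta k^\eta$
divisors \cite[Theorem~315]{HW}. Moreover $\alpha\beta$ vanishes at only one
point of $D$. So for $\lambda,m\in\Z$, the equation $\lambda+2\alpha\beta=m$
has at most $C_\eta\jb{m-\lambda}^\eta\le C_\eta\jb{\lambda}^\eta\jb{m}^\eta$
solutions in $D$. Consequently, for any sequence $x$ and any $r\in[1,\infty]$,
\begin{equation}\label{eq:count}
\|x_{\lambda+2\alpha\beta}\|_{\ell^r(D)}
\le C_\eta\jb{\lambda}^\eta\,\|\jb{m}^\eta x_m\|_{\ell^r(\Z)} .
\end{equation}
Take $x_m=\|\phi_m\|_W$, $\eta=\eps$, and $r=p'$, the exponent conjugate to
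$p$. By H\"older's inequality, \eqref{eq:P}, \eqref{eq:count} and
Lemma~\ref{lem:phi},
\begin{multline*}
\sum_{(\alpha,\beta)\in D}\|\phi_{\lambda+2\alpha\beta}\|_W\,
\|P_{\alpha,\beta}(f,g,h)\|_E\\
\le C\tau^{\eps/2}\jb{\lambda}^\eps\,\|\jb{m}^{3\eps-1}\|_{\ell^{p'}}\,
\|f\|_E\|g\|_E\|h\|_E .
\end{multline*}
The $\ell^{p'}$ norm is finite because $1-3\eps>1/p'$. Now put
$(f,g,h)=(a^{\lambda_1},b^{\lambda_2},c^{\lambda_3})$ and
$\lambda=\lambda_1-\lambda_2+\lambda_3$, use
$\jb{\lambda}\le\jb{\lambda_1}\jb{\lambda_2}\jb{\lambda_3}$, and sum over
$\lambda_1,\lambda_2,\lambda_3$.
\end{proof}

\section{Loose ends}

It remains to check that, for smooth data, the fixed point gives the
classical solution.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\tau\in(0,1]$ as in Corollary~\ref{cor:fixed}; it depends only on $p$
and $R$. Given $\|u_0\|_{\cH^{s,p}}<R$, let $f=\widehat{u_0}$ and let $a[f]$
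be the fixed point in $W(E_0)$. Since $p<\infty$, the operators
$e^{it\partial_x^2}$ form a strongly continuous group of isometries of
$\cH^{s,p}$. Hence the map $u_0\mapsto Ua[f]$ takes values in
$C^0([0,\tau],\cH^{s,p})$ and satisfies the Lipschitz bound \eqref{eq:lip}.

Suppose that $u_0$ is smooth. Then $\|f\|_{E_\delta}<R$ for some $\delta>0$,
so Corollary~\ref{cor:fixed} provides, with the same $\tau$, a fixed point of
norm at most $2R$ in $W(E_\delta)$. This fixed point is $a[f]$, because
$\|\cdot\|_{E_0}\le\|\cdot\|_{E_\delta}$. As $p'>1$, H\"older's inequality
shows that $E_\delta$ embeds in $\ell^1$. Thus $a[f]\in W(\ell^1)$, and by
\eqref{eq:duhamel} it solves \eqref{eq:integral} on $[0,\tau]$. The uniqueness
noted at the end of \S\ref{sec:ode} gives $Ua[f]=Su_0$ there. Smooth functions
are dense in the ball, so $u_0\mapsto Ua[f]$ is the unique continuous
extension of $S$.
\end{proof}

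We turn to the two supplements, writing $f=\widehat{u_0}$ and $a=a[f]$.

\begin{proof}[Proof of Proposition~\ref{prop:weak}]
We have $T_Na\in W(\ell^1)$, and $T_Na\to a$ in $W(E_0)$ by dominated
convergence. By Proposition~\ref{prop:main},
$w_N=U\big(f+B(T_Na,T_Na,T_Na)\big)$ tends to $u$ in
$C^0([0,\tau],\cH^{s,p})$. By \eqref{eq:duhamel} and \eqref{eq:F},
$(i\partial_t+\partial_x^2)w_N=-\omega\cN(T_Nu)$ on $(0,\tau)\times\T$.
Let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smoothing}]
We may assume that $s=0$ and $q\le p$. Write
$\frac1q=\frac\theta p+\frac{3(1-\theta)}p$ with $0<\theta\le1$, and put
$r=p/\theta$ and $\kappa=1/(4r)\le\eps$. Evaluate $P_{\alpha,\beta}$ at three
unit vectors of $\ell^p$. H\"older's inequality gives
$\|P_{\alpha,\beta}\|_{\ell^{p/3}}\le1$, and hence
$\|P_{\alpha,\beta}\|_{\ell^q}\le\|P_{\alpha,\beta}\|_{\ell^p}^\theta$.
So $\sum_{\alpha,\beta}\|P_{\alpha,\beta}\|_{\ell^q}^r\le1$ by \eqref{eq:P}.
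For $0\le t\le\tau$ we have
$|\phi_m(t)|\le\min(t,4/\jb{m})\le4t^\kappa\jb{m}^{\kappa-1}$. By H\"older's
inequality and \eqref{eq:count} with $\eta=\kappa$,
\[
\sum_{(\alpha,\beta)\in D}|\phi_{\lambda+2\alpha\beta}(t)|\,
\|P_{\alpha,\beta}\|_{\ell^q}
\le Ct^\kappa\jb{\lambda}^\kappa\|\jb{m}^{2\kappa-1}\|_{\ell^{r'}}
\le Ct^\kappa\jb{\lambda}^\eps .
\]
Summation over $\lambda_1,\lambda_2,\lambda_3$ in \eqref{eq:B} yields
$\|a(t)-f\|_{\ell^q}\le Ct^\kappa(2R)^3$.
\end{proof}

\begin{remark}
The order of the two norms in $W(E)$ matters. In the spaces of \cite{GH} the
norm in the time frequency is taken first, and with that order
Proposition~\ref{prop:main} would be false for large $p$. Indeed, let
$a_n(t)=e^{in^2t}$ for $|n|\le N$ and $a_n=0$ otherwise. Then
$\big\|\,\|a_n\|_W\big\|_{\ell^p}\le CN^{1/p+2\eps}=CN^{3/(2p)}$, whereas
$F(t,a(t))_0$ is independent of $t$ and has modulus comparable to $N^2$.
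\end{remark}

\end{document}
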